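\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\hs}{h^{sc}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\aff}{aff}
\numberwithin{equation}{section}

\begin{document}
\title[The cubical $h$-vector under subdivision]{The monotonicity of the cubical $h$-vector under subdivisions of shellable complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cubical $h$-vector, introduced by Adin, is the counterpart for cubical complexes of the simplicial $h$-vector. It is an open question whether it increases when a Cohen--Macaulay cubical complex is subdivided. We prove that it does for every geometric subdivision of a shellable cubical complex, in every dimension. The subdivision need not be regular or shellable. We also prove that every cubical subdivision of a convex polytope has a nonnegative cubical $h$-vector. The question for general Cohen--Macaulay complexes is not settled here.
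\end{abstract}

\section{Introduction}\label{sec:intro}

The cubical $h$-vector was defined by Adin \cite{Ad96}. It has many of the formal properties of the simplicial $h$-vector: it is symmetric for spheres and nonnegative for shellable complexes. However, no ring is known to play for it the role of the Stanley--Reisner ring, and its basic inequalities are much less understood.

Let $K$ be a cubical complex of dimension $n$. Throughout, faces are nonempty. The \emph{short cubical $h$-polynomial} of $K$ is
\begin{equation}\label{eq:short}
\hs(K)=\sum_{\sigma\in K}(2x)^{\dim\sigma}(1-x)^{n-\dim\sigma}.
\end{equation}
The \emph{cubical $h$-polynomial} $h^c(K)=\sum_{i=0}^{n+1}h^c_i(K)x^i$ is determined by
\begin{equation}\label{eq:long}
(1+x)\,h^c(K)=2^n+x\,\hs(K)+(-2)^n\,\widetilde\chi(K)\,x^{n+2},
\end{equation}
where $\widetilde\chi$ is the reduced Euler characteristic. Its coefficients form the \emph{cubical $h$-vector}. The coefficients of $\hs(K)$ are the sums $h^c_i(K)+h^c_{i+1}(K)$.

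For simplicial complexes, the behavior of the $h$-vector under subdivision is described by a theorem of Stanley.

\begin{thm}[{Stanley, \cite{St92}}]\label{thm:Stanley}
Let $\Delta'$ be a geometric subdivision of a Cohen--Macaulay simplicial complex $\Delta$. Then $h_i(\Delta')\geq h_i(\Delta)$ for all $i$.
\end{thm}

The cubical analogue is the following question, which motivates the theory of cubical local $h$-vectors developed by Athanasiadis \cite{Ath12}.

\begin{ques}\label{q:mono}
Let $K'$ be a cubical subdivision of a Cohen--Macaulay cubical complex $K$. Is $h^c_i(K')\geq h^c_i(K)$ for all $i$?
\end{ques}

The closest earlier result is in \cite{Ath12}. It gives the corresponding inequalities for the \emph{short} cubical $h$-vector, for a class of subdivisions that includes the geometric ones. Thus the sums $h^c_i+h^c_{i+1}$ are known to increase. The individual entries are harder to control, because they are alternating sums of the coefficients of $\hs$. Even their nonnegativity for Cohen--Macaulay complexes is an open question of Adin \cite{Ad96}; the entry $h^c_n$ is treated in \cite{Ath12b}. In the present paper we answer Question \ref{q:mono} for geometric subdivisions of shellable complexes.

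We identify each $j$-dimensional face of $K$ with $[0,1]^j$, in such a way that the inclusions of faces are isometric.

\begin{Def}
A \emph{cubical subdivision} of a convex polytope $Q$ is a polytopal complex with support $Q$ whose faces are combinatorially equivalent to cubes. A \emph{geometric cubical subdivision} of $K$ is a cubical complex $K'$ with the same underlying space, which restricts to a cubical subdivision of $[0,1]^j$ on each $j$-dimensional face of $K$.
\end{Def}

The faces of $K'$ are arbitrary convex combinatorial cubes. They need not be parallelotopes, or even projective images of cubes. Our main result is the following.

\begin{thm}\label{thm:main}
Let $K'$ be a geometric cubical subdivision of a shellable cubical complex $K$. Then $h^c_i(K')\geq h^c_i(K)$ for all $i$.
\end{thm}

By \cite{BM71}, the theorem applies whenever $K$ is isomorphic to the boundary complex of a cubical polytope. Together with Adin's theorem for $K$, it shows that $h^c(K')$ has nonnegative coefficients, although $K'$ is not assumed to be shellable. The proof gives one more case of Adin's nonnegativity question.

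\begin{thm}\label{thm:convex}
Let $\Gamma$ be a cubical subdivision of a convex polytope. Then $h^c_i(\Gamma)\geq0$ for all $i$.
\end{thm}

Theorem \ref{thm:main} is a partial answer to Question \ref{q:mono}. We do not treat all Cohen--Macaulay complexes, nor subdivisions that are only topological. The remark at the end of the paper explains where the argument stops.

The proof sorts faces by pushing them slightly in a fixed direction. For a generic direction this is a classical way to compute $h$-vectors. It underlies line shellings \cite{BM71}, the enumeration of complete simplicial fans in \cite{KS91}, and half-open decompositions \cite{KV08}. We also use directions that are far from generic, namely the directions of the edges of $K$. The resulting formula is a combinatorial counterpart of the Bia{\l}ynicki-Birula decomposition \cite{BB73} with non-isolated fixed points. We collect its terms over the vertices of each face of $K'$, and convexity then produces a factor $1+x$ in every term. The degenerate direction is what allows us to find the contribution of $K$ itself among these terms.

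This paper is organized as follows. Section \ref{sec:prelim} recalls half-open cubes and shellings, and proves a lemma on visible facets (Lemma \ref{lem:visible}). Section \ref{sec:fans} establishes the decomposition formula for simplicial fans (Proposition \ref{prop:fan}) and two consequences of it (Corollary \ref{cor:fan}). Theorems \ref{thm:main} and \ref{thm:convex} are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $\NN[x]$ for the set of polynomials with nonnegative integer coefficients. For a convex polytope $\tau$, we write $\aff\tau$ for its affine hull and $\lin\tau$ for the linear space parallel to it.

\subsection{Half-open cubes and shellings}\label{subsec:shelling}
A \emph{cubical complex} is a finite regular cell complex whose closed cells are combinatorial cubes, any two of which are disjoint or meet in a common face.

Let $C$ be a combinatorial $n$-cube. Its facets come in $n$ pairs of opposite facets. For a set $\Aa$ of facets, let $|\Aa|$ denote their union. If $\Aa$ consists of exactly $a\geq1$ such pairs, then
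\begin{equation}\label{eq:pairs}
|\Aa|\cong\partial[0,1]^a\times[0,1]^{n-a}\simeq S^{a-1}.
\end{equation}
In particular, if $|\Aa|$ is contractible, then $\Aa$ contains some facet but not the opposite one.

\begin{Def}
A set $\Aa$ of facets of $C$ is \emph{admissible} if it is empty, or consists of all facets, or contains some facet but not the opposite one.
\end{Def}

A pure $n$-dimensional cubical complex $K$ is \emph{shellable} if its $n$-faces can be ordered as $C_1,\dots,C_r$ so that the following holds for each $j>1$: the set $C_j\cap(C_1\cup\dots\cup C_{j-1})$ is the union of a set $\Aa_j$ of facets of $C_j$, and it is a ball or a sphere of dimension $n-1$. Put $\Aa_1=\emptyset$. By \eqref{eq:pairs}, every $\Aa_j$ is admissible. The half-open cubes $C_j\setminus|\Aa_j|$ partition the underlying space of $K$.

Let $\Gamma$ be a cubical subdivision of a convex $n$-polytope $Q$, and let $\Aa$ be a set of facets of $Q$. We define
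\[
\hs(\Gamma,\Aa)=\sum_{\sigma\in\Gamma,\ \sigma\not\subset|\Aa|}(2x)^{\dim\sigma}(1-x)^{n-\dim\sigma}.
\]
A face of $\Gamma$ lies in $|\Aa|$ if and only if it lies in a single member of $\Aa$.

For the trivial subdivision of $C=[0,1]^n$ we write $\hs(C,\Aa)$. This sum factors over the $n$ coordinates. A coordinate contributes $2$, $1+x$ or $2x$ according as $\Aa$ contains none, one or both of the corresponding facets. Hence
\begin{equation}\label{eq:cube}
\hs(C,\Aa)=\sum_{v}x^{s(v)},
\end{equation}
where $v$ runs over the vertices of $C$, and $s(F)$ denotes the number of members of $\Aa$ that contain a face $F$.

\subsection{Visible facets}\label{subsec:visible}
For a real number $c$, put
\[
w(c)=\begin{cases}1&\text{if }c>0,\\ x&\text{if }c<0,\\ 0&\text{if }c=0.\end{cases}
\]

Let $\tau$ be a convex polytope that is combinatorially a cube of dimension at least $1$. For each facet $f$ of $\tau$, choose an affine function $\alpha_f$ on $\aff\tau$ that vanishes on $f$ and is positive on the relative interior of $\tau$. Let $\bar\alpha_f$ be its linear part.

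Suppose that a real number $c_f$ is given for each facet $f$. A vertex of $\tau$ amounts to a choice of one facet from each pair $\{f,f'\}$ of opposite facets, so
\begin{equation}\label{eq:product}
\sum_{v}\ \prod_{f\ni v}w(c_f)=\prod_{\{f,f'\}}\bigl(w(c_f)+w(c_{f'})\bigr),
\end{equation}
where $v$ runs over the vertices of $\tau$. We denote this polynomial by $W_\tau(c_f)$.

\begin{lem}\label{lem:visible}
The polynomial $W_\tau(c_f)$ belongs to $(1+x)\NN[x]$ in each of the following cases.
\begin{enumerate}
\item[(a)] $c_f=\bar\alpha_f(\xi)$ for all $f$, where $\xi\in\lin\tau$ is nonzero.
\item[(b)] $c_f=\varepsilon\,\alpha_f(p)$ for all $f$, where $\varepsilon\in\{1,-1\}$ is fixed and $p\in\aff\tau\setminus\tau$ lies on no facet hyperplane of $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:product}, it is enough to find a pair of opposite facets for which $c_f$ and $c_{f'}$ are both zero, or are nonzero and of opposite signs.

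(a) Assume that no pair has $c_f=c_{f'}=0$. Then the facets with $c_f=0$ belong to different pairs, so they intersect in a face $g$ of $\tau$. We take $g=\tau$ if there are no such facets. Since $\tau$ is simple, $\lin g$ is the common kernel of the corresponding functionals $\bar\alpha_f$. Therefore $\xi\in\lin g$, and $\dim g\geq1$.

The facets of $g$ are the sets $g\cap f$, where $f$ runs over the members of the remaining pairs. All these $f$ satisfy $c_f\neq0$. A point of $g$ is the last point of $g$ on a line with direction $\xi$ exactly when it lies in one of these facets with $c_f<0$. So projection along $\xi$ maps the union of the facets of $g$ with $c_f<0$ homeomorphically onto the projection of $g$, which is convex. This union is therefore contractible. By \eqref{eq:pairs}, one of the remaining pairs has exactly one member with $c_f<0$. Its other member has $c_{f'}>0$.

(b) A point of $\tau$ is the first point of $\tau$ on a ray from $p$ exactly when it lies in a facet with $\alpha_f(p)<0$. Central projection from $p$ maps the union of these facets homeomorphically onto a cross-section of the cone over $\tau$ with apex $p$. So this union is contractible. By \eqref{eq:pairs}, there is a pair with $\alpha_f(p)<0<\alpha_{f'}(p)$.
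\end{proof}

\section{A decomposition formula for simplicial fans}\label{sec:fans}

Let $V$ be a real vector space of dimension $m$. Let
\[
P=\{y\in V:\lambda_i(y)\geq0\text{ for all }i\in I\}
\]
be a full-dimensional polyhedral cone, where the linear functionals $\lambda_i$ correspond to the facets of $P$. The set $I$ may be empty. Let $\Sigma$ be a simplicial fan with support $P$, including the zero cone, and let $S\subset I$. We call a cone of $\Sigma$ \emph{free} if no $\lambda_i$ with $i\in S$ vanishes identically on it. Put
\[
h(\Sigma,S)=\sum_{\sigma\text{ free}}x^{\dim\sigma}(1-x)^{m-\dim\sigma}.
\]

For $\tau\in\Sigma$, let $I_\tau$ be the set of $i\in I$ such that $\lambda_i$ vanishes on $\tau$, and put $S_\tau=S\cap I_\tau$. The images of the cones $\rho\supset\tau$ in $V/\operatorname{span}\tau$ form a simplicial fan $\Sigma/\tau$. Its support is defined by the inequalities $\lambda_i\geq0$ for $i\in I_\tau$, and
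\begin{equation}\label{eq:quotient}
h(\Sigma/\tau,S_\tau)=\sum_{\substack{\rho\supset\tau\\ \rho\text{ free}}}x^{\dim\rho-\dim\tau}(1-x)^{m-\dim\rho}.
\end{equation}

Choose a generator $u_e$ of each ray $e$ of $\Sigma$. If $\xi\in\operatorname{span}\tau$, write $\xi=\sum_{e\subset\tau}c_eu_e$ and set
\[
w(\tau,\xi)=\prod_{e\subset\tau}w(c_e).
\]
If $\xi\notin\operatorname{span}\tau$, set $w(\tau,\xi)=0$.

\begin{prop}\label{prop:fan}
Suppose that $\xi\in V$ satisfies $\lambda_i(\xi)\leq0$ for $i\in S$ and $\lambda_i(\xi)\geq0$ for $i\in I\setminus S$. Then
\[
h(\Sigma,S)=\sum_{\tau\in\Sigma}w(\tau,\xi)\,h(\Sigma/\tau,S_\tau).
\]
\end{prop}

\begin{proof}
Let $y$ be a point in the relative interior of a cone $\sigma$, and let $\delta>0$ be sufficiently small. If $\sigma$ is free, then $y+\delta\xi$ lies in $P$, and $\lambda_i(y+\delta\xi)>0$ for all $i\in S$. If $\sigma$ is not free, then $\lambda_i(y+\delta\xi)\leq0$ for some $i\in S$. Hence $\sigma$ is free if and only if $y+\delta\xi$ lies in the relative interior of a free cone $\rho$. In that case we say that $\sigma$ is \emph{pushed into} $\rho$. The cone $\rho$ is then unique, it contains $\sigma$, and $\xi\in\operatorname{span}\rho$.

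Now fix a free cone $\rho$ with $\xi\in\operatorname{span}\rho$, and write $\xi=\sum_{e\subset\rho}c_eu_e$. A face $\sigma$ of $\rho$ is pushed into $\rho$ if and only if it contains every ray $e$ of $\rho$ with $c_e\leq0$. In particular, this does not depend on $y$. Let $\tau$ be the face of $\rho$ spanned by the rays with $c_e\neq0$, and let $b$ be the number of rays with $c_e<0$. The cones pushed into $\rho$ form a Boolean interval, whose top element is $\rho$ and whose bottom element has dimension $b+\dim\rho-\dim\tau$. Their total contribution to $h(\Sigma,S)$ is
\[
x^{b+\dim\rho-\dim\tau}(1-x)^{m-\dim\rho}
=w(\tau,\xi)\,x^{\dim\rho-\dim\tau}(1-x)^{m-\dim\rho}.
\]

The cone $\tau$ is the only face of $\rho$ with $w(\tau,\xi)\neq0$. Conversely, if $w(\tau,\xi)\neq0$, then $\xi$ lies in the span of every cone containing $\tau$. Summing over $\rho$, grouping the terms by $\tau$ and using \eqref{eq:quotient} gives the formula.
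\end{proof}

We will need two consequences. Both are familiar from the theory of local $h$-vectors \cite{St92}, and Proposition \ref{prop:fan} gives short direct proofs.

\begin{cor}\label{cor:fan}
Assume that the functionals $\lambda_i$, $i\in I$, are linearly independent, and let $S\subset I$ be arbitrary.
\begin{enumerate}
\item[(a)] $h(\Sigma,S)\in\NN[x]$.
\item[(b)] If $|I|=m$, then $h(\Sigma,S)-x^{|S|}\in\NN[x]$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The vectors $\xi$ with $\lambda_i(\xi)<0$ for $i\in S$ and $\lambda_i(\xi)>0$ for $i\in I\setminus S$ form a nonempty open set. Choose one that lies in the span of no cone of dimension less than $m$. Then only $m$-dimensional cones $\tau$ contribute in Proposition \ref{prop:fan}, and for these $h(\Sigma/\tau,S_\tau)=1$.

(b) We use induction on $m$. For $m=0$ we have $h(\Sigma,S)=1$. Let $m\geq1$ and pick $j\in I$. The cone $P$ is simplicial, so it has an extreme ray $e$ on which all $\lambda_i$ with $i\neq j$ vanish. This ray belongs to $\Sigma$.

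Apply Proposition \ref{prop:fan} with $\xi=-u_e$ if $j\in S$, and with $\xi=u_e$ if $j\notin S$. By (a), every term of the sum lies in $\NN[x]$. The term for $\tau=e$ is
\[
x^{|S\cap\{j\}|}\,h(\Sigma/e,S\setminus\{j\}).
\]
The support of $\Sigma/e$ is a simplicial cone of dimension $m-1$. By induction, the coefficient of $x^{|S|}$ in this term is at least $1$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:convex}}\label{sec:proof}

Both theorems are trivial in dimension $0$, so we assume $n\geq1$. They follow from two propositions.

\begin{prop}\label{prop:radial}
Let $\Gamma$ be a cubical subdivision of a convex $n$-polytope $Q$, and let $\mathcal F$ be the set of all facets of $Q$. Then both
\[
\hs(\Gamma,\emptyset)-2^n\quad\text{and}\quad\hs(\Gamma,\mathcal F)-(2x)^n
\]
belong to $(1+x)\NN[x]$.
\end{prop}

\begin{prop}\label{prop:parallel}
Let $\Gamma$ be a cubical subdivision of $C=[0,1]^n$. Let $\Aa$ be a set of facets of $C$ that contains some facet but not the opposite one. Then
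\[
\hs(\Gamma,\Aa)-\hs(C,\Aa)\in(1+x)\NN[x].
\]
\end{prop}

We first deduce the theorems from these propositions.

Let $C_1,\dots,C_r$ be a shelling of $K$, with admissible sets $\Aa_1,\dots,\Aa_r$ as in Subsection \ref{subsec:shelling}. Let $\Gamma_j$ be the restriction of $K'$ to $C_j$. The relative interior of each face of $K$, and of each face of $K'$, lies in exactly one of the sets $C_j\setminus|\Aa_j|$. Therefore
\begin{equation}\label{eq:sum}
\hs(K')-\hs(K)=\sum_{j=1}^r\bigl(\hs(\Gamma_j,\Aa_j)-\hs(C_j,\Aa_j)\bigr).
\end{equation}
By \eqref{eq:cube}, $\hs(C_j,\Aa_j)$ equals $2^n$ if $\Aa_j$ is empty, and $(2x)^n$ if $\Aa_j$ consists of all facets. So Propositions \ref{prop:radial} and \ref{prop:parallel} show that every summand in \eqref{eq:sum} lies in $(1+x)\NN[x]$. Since $\widetilde\chi(K')=\widetilde\chi(K)$, equation \eqref{eq:long} gives
\[
h^c(K')-h^c(K)=x\cdot\frac{\hs(K')-\hs(K)}{1+x}\in\NN[x].
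\]
This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:convex}, note that $\widetilde\chi(\Gamma)=0$. Then \eqref{eq:long} and Proposition \ref{prop:radial} give
\[
h^c(\Gamma)=2^n+x\cdot\frac{\hs(\Gamma,\emptyset)-2^n}{1+x}\in\NN[x].
\]

The proofs of the two propositions start from the same formula. Let $\Gamma$ be a cubical subdivision of a convex $n$-polytope $Q\subset\RR^n$, and let $\Aa$ be a set of facets of $Q$.

For $\tau\in\Gamma$, take the tangent cones of the faces $\rho\supset\tau$ at a relative interior point of $\tau$, modulo $\lin\tau$. They form a fan $\Sigma_\tau$ in $\RR^n/\lin\tau$, which is simplicial because cubes are simple polytopes. The facets of its support correspond to the facets of $Q$ that contain $\tau$. Let $\Aa_\tau$ be the set of members of $\Aa$ that contain $\tau$, and put
\[
h_\tau=h(\Sigma_\tau,\Aa_\tau)
=\sum_{\substack{\rho\supset\tau\\ \rho\not\subset|\Aa|}}x^{\dim\rho-\dim\tau}(1-x)^{n-\dim\rho}.
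\]
If $v$ is a vertex of $\tau$, then $\Sigma_\tau$ is the quotient of $\Sigma_v$ by the tangent cone of $\tau$ at $v$. The polynomial $h_\tau$ does not depend on $v$, which is what allows us to collect terms below.

We say that a vector $\xi$ is \emph{compatible} with $\Aa$ at a vertex $v$ of $\Gamma$ if, for each facet $F$ of $Q$ containing $v$, the inner product of $\xi$ with the inward normal of $F$ is nonpositive when $F\in\Aa$ and nonnegative when $F\notin\Aa$.

\begin{lem}\label{lem:corners}
For each vertex $v$ of $\Gamma$, let $\xi_v$ be a nonzero vector that is compatible with $\Aa$ at $v$. Then
\[
\hs(\Gamma,\Aa)=\sum_{\substack{\tau\in\Gamma\\ \dim\tau\geq1}}h_\tau
\sum_{\substack{v\in\tau\\ \xi_v\in\lin\tau}}\ \prod_{f\ni v}w\bigl(\bar\alpha_f(\xi_v)\bigr),
\]
where $v$ runs over vertices of $\tau$ and $f$ over facets of $\tau$.
\end{lem}

\begin{proof}
A $j$-dimensional face has $2^j$ vertices, so $\hs(\Gamma,\Aa)=\sum_v h_v$. Apply Proposition \ref{prop:fan} to the fan $\Sigma_v$ and the vector $\xi_v$. The cones of $\Sigma_v$ correspond to the faces $\tau$ that contain $v$. The zero cone does not contribute, since $\xi_v\neq0$.

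Let $\tau\ni v$ be a face with $\xi_v\in\lin\tau$. Each facet $f$ of $\tau$ through $v$ omits exactly one edge of $\tau$ at $v$. The functional $\bar\alpha_f$ is positive on the direction of that edge, and it vanishes on the directions of the other edges of $\tau$ at $v$. Hence the coefficient of that edge in $\xi_v$ has the same sign as $\bar\alpha_f(\xi_v)$. So the term of Proposition \ref{prop:fan} that belongs to $\tau$ is
\[
h_\tau\prod_{f\ni v}w\bigl(\bar\alpha_f(\xi_v)\bigr).
\]
Now sum over $v$ and exchange the order of summation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:radial}]
Choose an interior point $p$ of $Q$ that lies in the affine hull of no face of $\Gamma$ of dimension less than $n$. Put $\varepsilon=1$ if $\Aa=\emptyset$, and $\varepsilon=-1$ if $\Aa=\mathcal F$. In either case $\xi_v=\varepsilon(p-v)$ is nonzero and compatible with $\Aa$ at $v$.

Let $v$ be a vertex of a face $\tau$. Then $\xi_v\in\lin\tau$ if and only if $p\in\aff\tau$, that is, if and only if $\dim\tau=n$. In that case $h_\tau=1$, and $\bar\alpha_f(\xi_v)=\varepsilon\,\alpha_f(p)$ for every facet $f$ of $\tau$ through $v$. Lemma \ref{lem:corners} therefore gives
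\[
\hs(\Gamma,\Aa)=\sum_{\dim\tau=n}W_\tau\bigl(\varepsilon\,\alpha_f(p)\bigr).
\]

Exactly one face $\tau$ in this sum contains $p$, and all its functions $\alpha_f$ are positive at $p$. Its term is $2^n$ if $\varepsilon=1$, and $(2x)^n$ if $\varepsilon=-1$. Every other term lies in $(1+x)\NN[x]$ by Lemma \ref{lem:visible}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parallel}]
After applying a symmetry of $C$, we may assume that $\Aa$ contains the facet $\{y_n=1\}$ but not the facet $\{y_n=0\}$. Let $\xi$ be the $n$th standard basis vector. It points out of $C$ along the first of these facets and into $C$ along the second. It is parallel to all other facets of $C$. So $\xi$ is compatible with $\Aa$ at every vertex of $\Gamma$, whichever of the other facets belong to $\Aa$.

Lemma \ref{lem:corners} with $\xi_v=\xi$ for all $v$ gives
\begin{equation}\label{eq:parallel}
\hs(\Gamma,\Aa)=\sum_{\substack{\tau\in\Gamma\\ \xi\in\lin\tau}}W_\tau\bigl(\bar\alpha_f(\xi)\bigr)\,h_\tau .
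\end{equation}
The facets of $C$ that contain a given face $\tau$ have linearly independent normals. Hence $h_\tau\in\NN[x]$ by Corollary \ref{cor:fan}(a). By Lemma \ref{lem:visible}(a), every term of \eqref{eq:parallel} then lies in $(1+x)\NN[x]$.

It remains to locate $\hs(C,\Aa)$ among these terms. Let $E$ be one of the $2^{n-1}$ edges of $C$ parallel to $\xi$. Its lower vertex lies in $s(E)$ members of $\Aa$, and its upper vertex lies in $s(E)+1$ members. By \eqref{eq:cube},
\begin{equation}\label{eq:edges}
\hs(C,\Aa)=(1+x)\sum_E x^{s(E)}.
\end{equation}

For each such $E$, choose an edge $\tau_E$ of $\Gamma$ contained in $E$. These edges are distinct, they all occur in \eqref{eq:parallel}, and
\[
W_{\tau_E}\bigl(\bar\alpha_f(\xi)\bigr)=1+x.
\]
The facets of $C$ that contain $\tau_E$ are the $n-1$ facets that contain $E$. So the support of $\Sigma_{\tau_E}$ is a simplicial cone in a space of dimension $n-1$, and $\Aa_{\tau_E}$ has $s(E)$ members. Corollary \ref{cor:fan}(b) gives $h_{\tau_E}-x^{s(E)}\in\NN[x]$.

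Subtracting \eqref{eq:edges} from \eqref{eq:parallel}, we obtain
\[
\hs(\Gamma,\Aa)-\hs(C,\Aa)
=(1+x)\sum_E\bigl(h_{\tau_E}-x^{s(E)}\bigr)
+\sum_{\tau}W_\tau\bigl(\bar\alpha_f(\xi)\bigr)\,h_\tau,
\]
where the last sum runs over the faces in \eqref{eq:parallel} other than the edges $\tau_E$. Both sums on the right belong to $(1+x)\NN[x]$.
\end{proof}

\begin{rem*}
The order of the shelling was never used. Theorem \ref{thm:main} holds, with the same proof, for every pure cubical complex that can be partitioned into half-open $n$-cubes $C_j\setminus|\Aa_j|$ with all $\Aa_j$ admissible.

The sets that are not admissible consist of $a$ pairs of opposite facets, where $0<a<n$. For such a set, neither a nonzero constant vector field nor a radial vector field is compatible at all vertices of the cube, so our argument does not apply. This is why it does not reach all Cohen--Macaulay complexes.
\end{rem*}

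\end{document}
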